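\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{introthm}{Theorem}
\newtheorem{introdefn}[introthm]{Definition}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\title[Traveling bores in streamline coordinates]{A short construction of traveling bore wave solutions to the free boundary Navier-Stokes equations}
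\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stevenson and Tice proved that a shallow layer of viscous incompressible fluid on an inclined plane supports traveling bores. We give a short, self-contained proof for the same range of parameters, with or without surface tension. The only unknown is the height of the streamlines. In this variable the weak form of the equations is smooth in the depth parameter down to zero, and a shallow water heteroclinic orbit can be continued to a Navier-Stokes solution by one application of the contraction mapping principle. We also show that one remainder estimate in the original statement is incompatible with incompressibility, and we prove its sharp replacement.
\end{abstract}

\maketitle

\section{Introduction}

A bore is a traveling wave across which a fluid layer passes from one depth to another. Rayleigh~\cite{Ray} observed that the conservation laws of a single ideal layer rule out such a wave, so a model of bores needs dissipation. Stevenson and Tice~\cite{ST} constructed bores for a viscous layer that slides down an incline under gravity. Their solutions lie close to heteroclinic orbits of the viscous shallow water equations.

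The passage from the shallow water orbit to an exact solution takes up most of~\cite{ST}. It uses a nonautonomous perturbation theory for heteroclinic orbits, a theory of strong solutions to the Stokes problem in thin domains, and a frequency truncated coupling between the two. In this paper we show that a different choice of unknown makes all three unnecessary.

\subsection{The shallow free boundary Navier-Stokes system}

We start from the nondimensional equations of~\cite[Section 1.3]{ST}. For a positive function $f$ on $\R$, let $\Omega_f=\{(x,z):0<z<f(x)\}$ and let $\Sigma_f$ be the graph of $f$. Put $\Sigma_0=\R\times\{0\}$, $\cN_f=(-f',1)$, and $\cH(f)=f''(1+|f'|^2)^{-3/2}$. In a frame moving with speed $c$, the fluid occupies $\Omega_{\ep\zeta}$, where $0<\ep<1$ measures the depth. The height $\zeta$, velocity $v$, and pressure $q$ obey
\begin{equation}\label{NS}
\begin{cases}
(v-ce_1)\cdot\nabla v+\nabla q-\mu\Delta v=4ae_1,\quad\nabla\cdot v=0&\text{in }\Omega_{\ep\zeta},\\
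-(q-\mu\mathbb{D}v)\cN_{\ep\zeta}+(g\zeta-\ep\sigma\cH(\ep\zeta))\cN_{\ep\zeta}=0&\text{on }\Sigma_{\ep\zeta},\\
v_2=0,\quad\mu\pd_2v_1=\ep av_1&\text{on }\Sigma_0,\\
\int_0^{\ep\zeta}(c-v_1)\,dz=\ep\hat A&\text{on }\R,
\end{cases}
\end{equation}
where $\mathbb{D}v=\nabla v+\nabla v^{\mathrm t}$. The viscosity $\mu$ and the slip parameter $a$ are positive. The normal gravity $g$ and the surface tension $\sigma$ are nonnegative. The last equation prescribes the relative flux, and its derivative is the kinematic boundary condition.

To compare solutions on a fixed domain we use the map $\mathfrak{F}(x,y)=(x,y\zeta(x))$ from $\Omega_\ep$ to $\Omega_{\ep\zeta}$, and set $u=v\circ\mathfrak{F}$ and $p=q\circ\mathfrak{F}$. The flattened system of~\cite{ST} for $(\zeta,u,p)$ is~\eqref{NS} written in these coordinates, in which the gradient becomes $(\pd_x-y\zeta'\zeta^{-1}\pd_y,\zeta^{-1}\pd_y)$.

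\subsection{Survey of previous work}

Traveling waves for the free boundary Navier-Stokes equations were first constructed by Leoni and Tice~\cite{LT}, under a small applied force or stress. Koganemaru and Tice~\cite{KT} treated the Navier slip condition, and Banihashemi and Nguyen~\cite{BN} obtained large forced periodic waves. Waves driven by gravity alone appear first in~\cite{ST}, which to our knowledge contains the only previous proof of the existence of viscous bores for~\eqref{NS}. Abraham and Wheeler~\cite{AW} have since constructed roll waves by global bifurcation, using a stream function and a conformal map. Meng and Tice~\cite{MT} have constructed bores for the shallow water system with capillarity. For the time dependent shallow water limit we refer to Bresch and Noble~\cite{BrNo}.

Several of our tools are borrowed. The scaling, the parameter tuning, and the energy argument for the heteroclinic orbit come from~\cite{ST}. Using the stream function as a coordinate goes back to von Mises and to Dubreil-Jacotin~\cite{DJ}. It is standard for inviscid rotational waves, as in Constantin and Strauss~\cite{CS}, and was used for viscous jets by Duda and Vrentas~\cite{DV}. Inverting the linearization about a long wave profile is the method of Friedrichs and Hyers~\cite{FH} and Beale~\cite{Beale} for solitary waves. Korn inequalities in thin domains appear in~\cite{BrNo,LM,ST}; we need only a special case, which we prove directly. We obtain smoothness from translation invariance by the parameter trick of Angenent~\cite{Ang}; see Constantin and Escher~\cite{CE} for its use on streamlines.

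\subsection{Bores and parameter tuning}

For constant $H>0$, the shear flow
\begin{equation}\label{shear}
\zeta=H,\qquad q=gH,\qquad v=\Big(4H+\frac{4a}{\mu}\Big(\ep Hz-\frac{z^2}{2}\Big)\Big)e_1
\end{equation}
solves~\eqref{NS} precisely when
\begin{equation}\label{cubic}
cH-4H^2-\ep^2\frac{4a}{3\mu}H^3=\hat A.
\end{equation}
Given $A\in(0,1)$, let $H_\pm=(1\pm\sqrt{1-A})/2$ be the roots of $4H(1-H)=A$. Throughout the paper we take
\begin{equation}\label{tuning}
c=4+\ep^2\frac{4a}{3\mu}(H_+^2+H_+H_-+H_-^2)\quad\text{and}\quad\hat A=A+\ep^2\frac{4a}{3\mu}(H_+^2H_-+H_+H_-^2),
\end{equation}
so that $H_\pm$ solve~\eqref{cubic} for every $\ep$.

\begin{introdefn}[Bore waves]\label{defn bore}
A solution $(\zeta,u,p)$ of the flattened system with $\zeta>0$ is a bore wave if, for some $\iota\in\{-1,1\}$ and all $y\in(0,\ep)$,
\[
\zeta(\iota x)\to H_\pm\quad\text{and}\quad u(\iota x,y)\to\Big(4H_\pm+\frac{4a}{\mu}H_\pm^2\Big(\ep y-\frac{y^2}{2}\Big)\Big)e_1\quad\text{as }x\to\pm\infty.
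\]
It is called ebbing if $\iota=1$ and surging if $\iota=-1$.
\end{introdefn}

\subsection{Statement of the main results and discussion}

Define
\begin{equation}\label{FG}
F(\varrho)=\frac{a}{\mu A}\Big(1-e^\varrho-\frac A4e^{-\varrho}\Big)\quad\text{and}\quad G(\varrho)=\frac{1}{4\mu A}\big(A^2e^{-\varrho}-ge^{2\varrho}\big).
\end{equation}
The function $F$ is strictly concave and vanishes at $\rho_\pm=\log H_\pm$. Hence there is a unique $\rho_\star>\rho_+$ with $\int_{\rho_-}^{\rho_\star}F=0$. The parameter regions of~\cite{ST} are the following subsets of $[0,\infty)\times(0,1)$:
\[
\mathfrak{C}_1=\{(g,A):g<A^2e^{-3\rho_\star}\}\quad\text{and}\quad\mathfrak{C}_{-1}=\{(g,A):g>A^2e^{-3\rho_-}\}.
\]

\begin{introthm}[Proved in Section~\ref{sec conclusions}]\label{main}
Let $\mu,a>0$, $\sigma\ge0$, $\iota\in\{-1,1\}$, and $(g,A)\in\mathfrak{C}_\iota$. There are $\sH\in W^{\infty,\infty}(\R)$, $C,\delta>0$, and $\ep_\star\in(0,1)$ such that for each $\ep\in(0,\ep_\star)$ one can find $\bar\eta\in H^\infty(\R)$, $\bar u\in H^\infty(\Omega_\ep;\R^2)$, and $\bar p\in H^\infty(\Omega_\ep)$ with the following properties.
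\begin{enumerate}
\item The function $\sH$ is positive, $\sH'\in H^\infty(\R)$, $\sH(\iota x)\to H_\pm$ as $x\to\pm\infty$, and
\begin{equation}\label{SW}
4\mu A\Big(\frac{\sH'}{\sH}\Big)'=4a\Big(1-\sH-\frac{A}{4\sH}\Big)-\Big(\frac{A^2}{\sH^2}-g\sH\Big)\sH'.
\end{equation}
\item Set $\sU=4-A/\sH$ and $\sP=g\sH-2\mu\sU'$. The functions
\begin{equation}\label{form}
\zeta=\sH+\bar\eta,\qquad u=\Big(\sU+\frac{4a}{\mu}\sH^2\Big(\ep y-\frac{y^2}{2}\Big)\Big)e_1+\bar u,\qquad p=\sP+\bar p
\end{equation}
belong to $W^{\infty,\infty}$ and form a classical bore wave with parameters~\eqref{tuning}. The bore is ebbing if $\iota=1$ and surging if $\iota=-1$. Moreover, $\inf(4-u_1)\ge\delta$.
\item Set $\beta=\mu^{-1}((\sU-4)\sU'+\sP')-\sU''$ and $u^\sharp=\frac12y^2\sH^2\beta\,e_1-y\sH\sU'e_2$. Then
\begin{equation}\label{estimates}
\norm{\bar\eta}_{H^3(\R)}+\norm{\bar u}_{L^\infty(\Omega_\ep)}\le C\ep\quad\text{and}\quad\norm{\bar u-u^\sharp}_{H^2(\Omega_\ep)}+\norm{\bar p}_{H^1(\Omega_\ep)}\le C\ep^{3/2}.
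\end{equation}
In particular, $\norm{\bar u}_{L^2(\Omega_\ep)}\le C\ep^{3/2}$ and $\norm{\bar u}_{H^2(\Omega_\ep)}\le C\ep^{1/2}$.
\end{enumerate}
\end{introthm}

The main theorem of~\cite{ST} consists of the first two items and the bound
\[
\norm{\bar\eta}_{H^{5/2}(\R)}+\norm{\bar u}_{L^\infty(\Omega_\ep)}+\norm{\bar u}_{H^2(\Omega_\ep)}+\norm{\bar p}_{H^1(\Omega_\ep)}\le C\ep.
\]
Theorem~\ref{main} contains all of this except the bound $\norm{\bar u}_{H^2(\Omega_\ep)}\le C\ep$. That bound is false as printed, for any choice of solutions.

\begin{introprop}[Proved in Section~\ref{sec conclusions}]\label{sharp}
Let $\sH$ satisfy the first item of Theorem~\ref{main}. Any family of solutions of the form~\eqref{form} with $\norm{\bar\eta}_{H^{5/2}(\R)}\lesssim\ep$ satisfies $\norm{\bar u}_{H^1(\Omega_\ep)}\gtrsim\ep^{1/2}$ for small $\ep$.
\end{introprop}

The reason is that incompressibility forces a vertical velocity close to $-y\sH\sU'$, whose $y$-derivative is of unit size. The terms making up $u^\sharp$ are present in the ansatz of~\cite{ST}, but are counted there as part of $\bar u$. Once they are subtracted, \eqref{estimates} gives more than the stated rate. The corollaries in~\cite{ST} do not depend on the bound in question.

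We now describe the proof. The flows we seek satisfy $v_1<c$, so their streamlines in the moving frame are graphs $z=\ep h(x,s)$ with $0\le s\le1$. Taking $h$ as the unknown fixes the domain and solves the divergence and flux equations. Testing against solenoidal fields then removes the pressure. The resulting weak equation is built from four quantities,
\[
h|_{s=1},\qquad h_{xs},\qquad\ep^{-1}h_{ss},\qquad\ep h_{xx},
\]
and as a function of these it is smooth up to and including $\ep=0$. It therefore suffices to compute it at $\ep=0$, where it is the weak form of~\eqref{SW} plus a simple transverse part.

The linearization is a coercive form plus a first order operator that sees only the surface height. Lower order terms of this kind are the obstacle that~\cite{ST} overcomes by coupling the ODE to the PDE. Here they belong to the linearization of~\eqref{SW}, which is surjective, and we invert them along with it.

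Section~\ref{sec ODE} treats the ODE, and Section~\ref{sec thin} the coercive form. Section~\ref{sec residual} derives and linearizes the equation for $h$, and Section~\ref{sec bores} solves it. We use no result from~\cite{ST}. Apart from basic Sobolev theory, we need only the stable and unstable manifold theorem, the Lax-Milgram lemma, the contraction mapping principle, and the inverse and implicit function theorems.

\subsection{Notation conventions}

We write $H^\infty=\bigcap_kH^k$ and $W^{\infty,\infty}=\bigcap_kW^{k,\infty}$. Sobolev norms are the usual unweighted ones. The parameters $\mu,a,\sigma,\iota,g,A$ are fixed as in Theorem~\ref{main}, and constants implied by $\lesssim$ never depend on $\ep$. The strip $\Omega_1=\R\times(0,1)$ has coordinates $(x,s)$, and subscripts $x,s$ denote derivatives in these coordinates. The symbols $\pd_1,\pd_2,\nabla,\Delta$ always refer to the physical coordinates $(x,z)$, and $(\nabla w)_{ij}=\pd_jw_i$. We identify a bilinear form $B$ with the operator $\phi\mapsto B(\phi,\cdot)$.

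\section{Shallow water heteroclinic orbits}\label{sec ODE}

The substitution $\sH=e^\rho$ turns~\eqref{SW} into
\begin{equation}\label{Lienard}
\rho''=F(\rho)-G(\rho)\rho'.
\end{equation}
By concavity, $F'(\rho_-)>0>F'(\rho_+)$. The definition of $\mathfrak{C}_\iota$ says that $\iota G>0$ on $[\rho_-,\rho_\star]$. The reflection $x\mapsto-x$ changes the sign of $G$, so in both proofs of this section we may assume that $\iota=1$.

\subsection{The distinguished orbit}

\begin{lem}[Heteroclinic orbit]\label{lem orbit}
Equation~\eqref{Lienard} has a smooth solution with $\rho(\iota x)\to\rho_\pm$ as $x\to\pm\infty$. The convergence is exponential, and every derivative of $\rho$ decays exponentially.
\end{lem}
\begin{proof}
The equilibrium $(\rho_-,0)$ is a saddle. One branch of its unstable manifold is a solution that tends to $(\rho_-,0)$ at $-\infty$ with $\rho>\rho_-$. The energy $\mathcal{E}=\frac12(\rho')^2-\int_{\rho_-}^\rho F$ vanishes at $-\infty$ and satisfies $\mathcal{E}'=-G(\rho)(\rho')^2$. It is therefore negative and decreasing as long as $\rho_-<\rho<\rho_\star$. Since $\mathcal{E}\ge0$ whenever $\rho\in\{\rho_-,\rho_\star\}$, the solution never leaves this interval, and it is bounded and global.

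On the forward limit set $\mathcal{E}$ is a negative constant. This set is invariant, so $\rho'=0$ on it, and it consists of the equilibrium $(\rho_+,0)$ alone. Both equilibria are hyperbolic, so $(\rho,\rho')$ converges exponentially at both ends. Differentiating~\eqref{Lienard} handles the higher derivatives.
\end{proof}

We fix this $\rho$ and set $\sH=e^\rho$, which proves the first item of Theorem~\ref{main}. We also write $\bH=(\sH,\sH')$ and $\bH_\pm=(H_\pm,0)$. By~\eqref{SW}, every derivative of $\sH$ is a smooth function of $\bH$ that vanishes at $\bH_\pm$.

\subsection{The linearized equation}

The linearization of~\eqref{Lienard} at $\rho$ is
\begin{equation}\label{ell}
\ell=1-\pd_x^2+K,\quad\text{where}\quad K\eta=(F'(\rho)-1)\eta-(G(\rho)\eta)'.
\end{equation}

\begin{lem}[Right inverse]\label{lem ell}
The map $\ell:H^4(\R)\to H^2(\R)$ has a bounded right inverse $\ell^{-1}$.
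\end{lem}
\begin{proof}
A bounded surjection of Hilbert spaces has a bounded right inverse. It is thus enough to solve $\ell\eta=f\in H^2$ with $\eta\in H^1$, since the equation then gives $\eta\in H^4$.

At $-\infty$ the coefficients of $\ell$ converge to those of $\ell_-=-\pd_x^2-G(\rho_-)\pd_x+F'(\rho_-)$. The symbol of $\ell_-$ has real part $\xi^2+F'(\rho_-)>0$, so $\ell_-:H^2\to L^2$ is invertible. For large $x_0$, the operator that equals $\ell$ on $(-\infty,-x_0)$ and $\ell_-$ elsewhere is a small perturbation of $\ell_-$, and is also invertible. This yields a solution of $\ell\eta=f$ in $H^2(-\infty,-x_0)$, which we continue to $\R$ as a solution of the linear ODE.

The vector $W=(\eta,\eta')$ satisfies $W'=\mathcal{A}(x)W-fe_2$. As $x\to\infty$, the matrix $\mathcal{A}(x)$ converges to one with trace $-G(\rho_+)<0$ and determinant $-F'(\rho_+)>0$, whose eigenvalues have negative real part. In a suitable Euclidean norm we therefore have $(|W|^2)'\le-\alpha|W|^2+C|f|^2$ for large $x$, with $\alpha>0$. Integrating shows that $W\in L^2(0,\infty)$.
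\end{proof}

\section{A coercive problem in thin domains}\label{sec thin}

This section introduces the function spaces and proves the two general estimates that we need.

\subsection{Thin domain toolbox}

For a function $\phi$ on $\Omega_1$ that vanishes at $s=0$, define
\[
\Pi\phi=\phi(\cdot,1)\quad\text{and}\quad J\phi=(\Pi\phi,\ \phi_{xs},\ \ep^{-1}\phi_{ss},\ \ep\phi_{xx}).
\]
We call $J\phi$ the jet of $\phi$, and regard it as a function of $x$ with values in the Hilbert space $E=\R\times L^2(0,1)^3$. If $J\phi=(j_0,j_1,j_2,j_3)$, then
\begin{equation}\label{recover}
\phi_s=j_0+\ep\int_0^1\!\!\int_t^sj_2\,ds'\,dt,\qquad\phi=\int_0^s\phi_s,\qquad\phi_x=\int_0^sj_1,\qquad(\Pi\phi)'=\int_0^1j_1.
\end{equation}
Thus, at each $x$, these four functions lie in $H^1(0,1)$ and depend smoothly on $(\ep,J\phi(x))\in[0,1]\times E$.

Let $X^k$ be the space of $\phi$ with $\phi|_{s=0}=0$ and $\pd_x^i\phi\in H^2(\Omega_1)$ for $i\le k$. By~\eqref{recover}, it is a Hilbert space under the $\ep$-dependent norm
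\[
\norm{\phi}_{X^k}=\norm{J\phi}_{H^k(\R;E)}.
\]
Let $Y^k$ be the space of $f\in(X^0)^*$ with $\pd_x^if\in(X^0)^*$ for $i\le k$, with the natural norm. Define $(J^*\bg)[\chi]=\int_\R\langle\bg,J\chi\rangle_E$ and $(\Pi^*f)[\chi]=\int_\R f\,\Pi\chi$. The last identity in~\eqref{recover} gives $\norm{\Pi\chi}_{H^1}\lesssim\norm{\chi}_{X^0}$. Consequently the maps
\begin{equation}\label{maps}
J^*:H^k(\R;E)\to Y^k,\qquad\Pi:X^k\to H^{k+1}(\R),\qquad\Pi^*:H^k(\R)\to Y^{k+1}
\end{equation}
are bounded uniformly in $\ep$.

All of our nonlinear terms will have the following form. Fix a compact rectangle $\mathcal{K}\subset(0,\infty)\times\R$ that contains the range of $\bH$.

\begin{defn}[Admissible maps]
Let $\mathcal{Z}$ be a Hilbert space and $r>0$. A map $\bg:[0,r]\times\mathcal{K}\times B_E(0,r)\to\mathcal{Z}$ is admissible if it is smooth, each of its derivatives is bounded, and $\bg(\ep,\bH_\pm,0)=0$ for all $\ep$.
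\end{defn}

\begin{lem}[Composition]\label{lem composition}
Let $\bg$ be admissible, and set $\bG(\ep,j)(x)=\bg(\ep,\bH(x),j(x))$. Then $\bG$ is a smooth map from a neighborhood of $(0,0)$ in $[0,r]\times H^2(\R;E)$ to $H^2(\R;\mathcal{Z})$. Near $(0,0)$ we have
\[
\norm{\bG(\ep,j)-\bG(0,0)}_{H^2}+\norm{D_j\bG(\ep,j)-D_j\bG(0,0)}_{H^2\to H^2}\lesssim\ep+\norm{j}_{H^2}.
\]
\end{lem}
\begin{proof}
Every $\ep$-derivative of $\bg$ vanishes at $(\ep,\bH_\pm,0)$. By Lemma~\ref{lem orbit}, $\bG(\ep,0)$ and all its derivatives in $\ep$ and $x$ therefore decay exponentially, so $\ep\mapsto\bG(\ep,0)$ is smooth into $H^2$.

Next let $\mathbf{m}$ be any derivative of $\bg$, evaluated at $(\ep,\bH,j)$. The chain rule and the embedding $H^2\subset W^{1,\infty}$ give $|\mathbf{m}|+|\mathbf{m}_x|\lesssim1$ and $|\mathbf{m}_{xx}|\lesssim1+|j_{xx}|$. Hence $\mathbf{m}$ is a multiplier on $H^2$, with a bound that is uniform for small $j$. Taylor's formula in $(\ep,j)$ now gives the smoothness of $\bG$, and the mean value inequality gives the estimate.
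\end{proof}

\subsection{The principal part}

On $X^0$ define
\begin{equation}\label{B}
B(\phi,\chi)=\int_\R\Pi\phi\,\Pi\chi+\int_{\Omega_1}\Big(\phi_{xs}\chi_{xs}+\frac14T\phi\,T\chi\Big),\quad\text{where}\quad T\phi=\frac{\phi_{ss}}{\ep\sH}-\ep\sH\phi_{xx}.
\end{equation}
The two terms in the second integral will account for the extensional and shear strains.

\begin{prop}[Korn inequality and solvability]\label{prop Korn}
The map $B:X^2\to Y^2$ is an isomorphism, and $B$ and $B^{-1}$ are bounded uniformly in $\ep\in(0,1)$.
\end{prop}
\begin{proof}
We first prove that $B(\phi,\phi)\gtrsim\norm{\phi}_{X^0}^2$. All unmarked norms are $L^2$ norms. Let $N=\norm{\ep^{-1}\phi_{ss}}+\norm{\ep\phi_{xx}}$. Expanding the square gives
\[
N^2\lesssim\norm{T\phi}^2+\Big|\int_{\Omega_1}\phi_{ss}\phi_{xx}\Big|.
\]
Let $\psi=\hat\phi(\xi,\cdot)$ be the Fourier transform of $\phi$ in $x$. Since $\psi(0)=0$, we have
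\[
\norm{\psi}\le\norm{\psi'},\qquad|\psi(1)|^2\le2\norm{\psi}\norm{\psi'},\qquad|\psi'(1)|^2\le\norm{\psi'}^2+2\norm{\psi'}\norm{\psi''},
\]
where the last bound comes from integrating $(s|\psi'|^2)'$. Hence
\[
\Big|\int_0^1\psi''\bar\psi\Big|\le\norm{\psi'}^2+|\psi'(1)\psi(1)|\le3\norm{\psi'}^2+2\norm{\psi'}\big(\norm{\psi}\norm{\psi''}\big)^{1/2}.
\]
Multiply by $\xi^2$, use $2|\xi|(\norm{\psi}\norm{\psi''})^{1/2}\le\ep\xi^2\norm{\psi}+\ep^{-1}\norm{\psi''}$, and integrate in $\xi$. This gives
\[
\Big|\int_{\Omega_1}\phi_{ss}\phi_{xx}\Big|\le3\norm{\phi_{xs}}^2+\norm{\phi_{xs}}N.
\]
Therefore $N\lesssim\norm{T\phi}+\norm{\phi_{xs}}$, which is the claimed coercivity.

By the Lax-Milgram lemma, $B:X^0\to Y^0$ is invertible with uniform bounds. The form $B$ is a bilinear expression in $J\phi$ and $J\chi$ whose coefficients lie in $W^{\infty,\infty}(\R)$ and do not depend on $\ep$. Its commutator $B'$ with $\pd_x$ is therefore a form of the same type. If $B\phi=f\in Y^1$, difference quotients in $x$ show that $\phi\in X^1$ and $B\phi_x=f_x-B'\phi$, with uniform bounds. Repeating this step gives the result for $X^2$.
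\end{proof}

\section{The streamline and residual equations}\label{sec residual}

Here we rewrite~\eqref{NS} as a single weak equation for the streamline height, and linearize it about the shallow water orbit.

\subsection{Derivation and ansatz}\label{sec derivation}

Let $h$ be a function on $\Omega_1$ with $h|_{s=0}=0$ and $h_s>0$. Set $\zeta=\Pi h$, $m=h_x/h_s$, and $\nu=(-\ep h_x,1)$. The change of variables $z=\ep h(x,s)$ identifies $\Omega_1$ with $\Omega_{\ep\zeta}$, and
\begin{equation}\label{chain}
\pd_2=(\ep h_s)^{-1}\pd_s,\qquad\pd_1=\pd_x-m\pd_s=\pd_x-\ep h_x\pd_2,\qquad dx\,dz=\ep h_s\,dx\,ds.
\end{equation}
A function $\chi$ that vanishes at $s=0$ generates a solenoidal field tangent to $\Sigma_0$, namely
\[
w[\chi]=\ep(\pd_2\chi,-\pd_1\chi)=\big(\chi_s/h_s,\,-\ep(\chi_x-m\chi_s)\big).
\]
We define the velocity by
\begin{equation}\label{v}
v=ce_1+w[-\hat As]=ce_1-\hat Ah_s^{-1}(1,\ep h_x).
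\end{equation}
Then $\nabla\cdot v=0$, $v_2=0$ on $\Sigma_0$, and the flux condition in~\eqref{NS} holds. Also $(v-ce_1)\cdot\nabla=-\hat Ah_s^{-1}\pd_x$. For $w=w[\chi]$, the chain rule gives
\begin{equation}\label{gradients}
\nabla w=L\chi-w_1Lh\quad\text{and}\quad\nabla v=\hat Ah_s^{-1}Lh,
\end{equation}
where
\begin{equation}\label{L}
L\chi=\begin{pmatrix}h_s^{-1}(\chi_{xs}-m\chi_{ss})&\ep^{-1}h_s^{-2}\chi_{ss}\\-\ep(\chi_{xx}-2m\chi_{xs}+m^2\chi_{ss})&-h_s^{-1}(\chi_{xs}-m\chi_{ss})\end{pmatrix}.
\end{equation}

Next we subtract from the stress its value in a shear flow of the local depth. Write $q=g\zeta+\pi$, and set
\begin{equation}\label{stress}
\sD=\mu\mathbb{D}v-4a\ep(\zeta-h)\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sS=\sD-\pi I,\qquad b=-\hat Ah_s^{-1}v_x+\zeta'\,(g,-4a\ep).
\end{equation}
Since $\ep h=z$, we have $\nabla\cdot\sS=\mu\Delta v-\nabla q+4ae_1+\zeta'(g,-4a\ep)$. The remaining equations in~\eqref{NS} are thus equivalent to
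\begin{equation}\label{strong}
\nabla\cdot\sS=b\ \text{ in }\Omega_1,\qquad\sS\nu=\ep\sigma\cH(\ep\zeta)\nu\ \text{ at }s=1,\qquad\sS_{12}=\ep a(v_1-4\zeta)\ \text{ at }s=0.
\end{equation}
The purpose of the subtraction is that $\sD$, $b$, and $(v_1-4\zeta)|_{s=0}$ all vanish on the shear flows~\eqref{shear}.

The weak form of~\eqref{strong} states that
\begin{equation}\label{Lambda}
\Lambda(w)=\int_{\Omega_1}h_s(\sS:\nabla w+b\cdot w)+a\int_{s=0}(v_1-4\zeta)w_1-\sigma\int_{s=1}\cH(\ep\zeta)\,\nu\cdot w
\end{equation}
vanishes for all $w$ with $w_2|_{s=0}=0$. When $w=w[\chi]$, the pressure drops out and $\nu\cdot w=-\ep\chi_x$. With $\kappa=\ep h_x(1+\ep^2h_x^2)^{-1/2}$, we have
\[
\int_{s=1}\cH(\ep\zeta)\chi_x=\int_{\Omega_1}(\kappa_x\chi_x)_s=\int_{\Omega_1}(\kappa_x\chi_{xs}-\kappa_s\chi_{xx}).
\]
So, if $h$ and $\chi$ are smooth in $x$ and $\chi$ has compact support, $\Lambda(w[\chi])$ equals
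\begin{equation}\label{F}
\cF(h)[\chi]=\int_{\Omega_1}h_s(\sD:\nabla w+b\cdot w)+a\int_{s=0}(v_1-4\zeta)w_1+\ep\sigma\int_{\Omega_1}\frac{(\ep h_{xx})\chi_{xs}-h_{xs}(\ep\chi_{xx})}{(1+\ep^2h_x^2)^{3/2}},
\end{equation}
with $w=w[\chi]$. We take~\eqref{F} as the definition of $\cF$. Our goal is to solve $\cF(h)=0$.

The height functions $h_\pm(s)$ of the shear flows with $H=H_\pm$ are found by integrating $(c-v_1)h_s=\hat A$:
\[
(c-4H_\pm)h_\pm-\ep^2\frac{2a}{\mu}\Big(H_\pm h_\pm^2-\frac{h_\pm^3}{3}\Big)=\hat As.
\]
At $\ep=0$ the solution is $sH_\pm$. By the implicit function theorem, $h_\pm=sH_\pm+\ep^2\omega_\pm(\ep,s)$ for small $\ep$, with $\omega_\pm$ smooth. We have $\omega_\pm=0$ at $s=0$, and also at $s=1$ by~\eqref{cubic}. Our ansatz is
\begin{equation}\label{ansatz}
h=h^0+\sH\phi,\quad\text{where}\quad h^0=s\sH+\ep^2\frac{(\sH-H_-)\omega_++(H_+-\sH)\omega_-}{H_+-H_-}
\end{equation}
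and $\phi\in X^2$ is small. Note that $\zeta=\sH(1+\Pi\phi)$. Finally, we define the residual map by
\[
\cR(\phi)[\chi]=\frac{1}{4\mu A}\cF(h^0+\sH\phi)[\sH\chi],\qquad\chi\in X^0.
\]
Multiplication by $\sH$ is an automorphism of $X^0$, so $\cR(\phi)=0$ if and only if $\cF(h)$ vanishes on $X^0$.

\subsection{Properties of the residual map}

The next result contains the only substantial computation in the paper.

\begin{prop}[Residual and linearization]\label{prop residual}
There is $r>0$ such that, for $0<\ep<r$, the map $\cR:B_{X^2}(0,r)\to Y^2$ is smooth and satisfies
\[
\norm{\cR(0)}_{Y^2}\lesssim\ep\quad\text{and}\quad\norm{D\cR(\phi)-B-\Pi^*K\Pi}_{X^2\to Y^2}\lesssim\ep+\norm{\phi}_{X^2}.
\]
Here $K$ and $B$ are defined in~\eqref{ell} and~\eqref{B}.
\end{prop}
\begin{proof}
We divide the proof into three steps.

\emph{Step 1 -- Admissibility:} We claim that $\cR(\phi)=J^*\bg(\ep,\bH,J\phi)$ for an admissible map $\bg$ with values in $E$.

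Fix $x$. By~\eqref{recover} and~\eqref{ansatz}, $Jh$ is a smooth function of $(\ep,\bH,J\phi)$ up to $\ep=0$. Likewise, $J(\sH\chi)$ is linear in $J\chi$ and smooth in $(\ep,\bH)$. For small $\ep$ and $J\phi$, the function $h_s$ has a uniform positive lower bound.

Now consider~\eqref{F}, and sort the quantities appearing there into two groups. The first consists of $\zeta,\zeta',h,h_x,h_s,\chi_x,\chi_s$. By~\eqref{recover}, these are smooth functions of $\ep$ and the jets, with values in the Banach algebra $H^1(0,1)\subset C[0,1]$. The second consists of the last three components of $Jh$ and $J\chi$, which lie in $L^2(0,1)$. The entries of $Lh$, $L\chi$, and $v_x$ are linear in the second group, with coefficients that are smooth functions of $\ep$ and the first group. No negative power of $\ep$ remains.

By~\eqref{gradients}, each bulk term of~\eqref{F} therefore has at most two factors from the second group, and the boundary term has none. It follows that the integrand in $x$ is a bounded linear functional of $J\chi$ that depends smoothly on $(\ep,\bH,J\phi)$, with bounded derivatives. After division by $4\mu A$, this defines $\bg$.

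When $\bH=\bH_\pm$ and $J\phi=0$, we have $Jh=Jh_\pm$. Then $\sD$, $b$, $(v_1-4\zeta)|_{s=0}$, $h_{xs}$, and $\ep h_{xx}$ all vanish, and so $\bg=0$. This proves the claim.

\emph{Step 2 -- The map at $\ep=0$:} We set $\ep=0$ while holding the jets fixed. Thus $\ep^{-1}\phi_{ss}$ and $\ep\phi_{xx}$ are now just names for coordinates on $E$, and the same goes for $\chi$. Write
\[
\eta=\Pi\phi,\qquad\theta=\Pi\chi,\qquad\phi^\flat=\phi_{xs}-\eta',\qquad\chi^\flat=\chi_{xs}-\theta'.
\]
The functions $\phi^\flat$ and $\chi^\flat$ have mean zero in $s$. Also set
\[
\varrho=\log\zeta=\rho+\log(1+\eta),\qquad\vartheta=\frac{\theta}{1+\eta},\qquad T_\zeta\phi=\sH\big(\zeta^{-2}\ep^{-1}\phi_{ss}-\ep\phi_{xx}\big).
\]
At $\ep=0$, formula~\eqref{recover} gives $\phi_s=\eta$ and $\chi_s=\theta$. Hence, with $w=w[\sH\chi]$,
\[
h_s=\zeta,\qquad h_{xs}=\zeta'+\sH\phi^\flat,\qquad v=(4-A/\zeta)e_1,\qquad w=\vartheta e_1.
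\]
Formulas~\eqref{gradients} and~\eqref{L} become
\begin{align*}
\pd_1v_1&=\frac A\zeta\Big(\varrho'+\frac{\sH}{\zeta}\phi^\flat\Big),&\pd_2v_1+\pd_1v_2&=\frac A\zeta T_\zeta\phi,\\
\pd_1w_1&=\vartheta'+\frac{\sH}{\zeta}(\chi^\flat-\vartheta\phi^\flat),&\pd_2w_1+\pd_1w_2&=T_\zeta\chi-\vartheta T_\zeta\phi.
\end{align*}
The terms of~\eqref{F} are then as follows. The capillary term vanishes, and
\begin{gather*}
h_s\sD:\nabla w=\mu\zeta\big(4\,\pd_1v_1\,\pd_1w_1+(\pd_2v_1+\pd_1v_2)(\pd_2w_1+\pd_1w_2)\big),\\
\int_0^1h_sb\cdot w\,ds=\Big(g\zeta\zeta'-\frac{A^2\zeta'}{\zeta^2}\Big)\vartheta=-4\mu A\,G(\varrho)\varrho'\vartheta,\qquad a(v_1-4\zeta)w_1=4\mu A\,F(\varrho)\vartheta.
\end{gather*}
Adding these and using that $\phi^\flat$ and $\chi^\flat$ have mean zero, we obtain
\begin{multline}\label{limit}
\langle\bg(0,\bH,J\phi),J\chi\rangle=\varrho'\vartheta'+\big(F(\varrho)-G(\varrho)\varrho'\big)\vartheta\\
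+\int_0^1\Big(\frac{\sH^2}{\zeta^2}\phi^\flat(\chi^\flat-\vartheta\phi^\flat)+\frac14T_\zeta\phi\,(T_\zeta\chi-\vartheta T_\zeta\phi)\Big)\,ds.
\end{multline}

\emph{Step 3 -- Conclusion:} Let $\bG$ be associated with $\bg$ as in Lemma~\ref{lem composition}. At $\phi=0$, the right side of~\eqref{limit} equals $(\rho'\theta)'$ by~\eqref{Lienard}. Hence $J^*\bG(0,0)=0$.

We next differentiate~\eqref{limit} at $0$ in the direction $\phi$. The variations of $\varrho$ and $\vartheta$ are $\eta$ and $-\eta\theta$, and $T_\sH=T$. The result is
\[
\eta'\theta'+\big(F'(\rho)\eta-(G(\rho)\eta)'\big)\theta-(\rho'\eta\theta)'+\int_0^1\Big(\phi^\flat\chi^\flat+\frac14T\phi\,T\chi\Big)\,ds,
\]
where we used~\eqref{Lienard} to form the third term. That term integrates to zero over $\R$, and $\eta'\theta'+\int_0^1\phi^\flat\chi^\flat=\int_0^1\phi_{xs}\chi_{xs}$. Therefore $J^*D_j\bG(0,0)J=B+\Pi^*K\Pi$. Since $\cR(\phi)=J^*\bG(\ep,J\phi)$, the proposition follows from Lemma~\ref{lem composition} and~\eqref{maps}.
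\end{proof}

\section{Construction of bore waves}\label{sec bores}

\subsection{Existence}

\begin{prop}[Existence of a weak solution]\label{prop existence}
For all small $\ep>0$ there is $\phi\in X^2$ with $\cR(\phi)=0$ and $\norm{\phi}_{X^2}\lesssim\ep$.
\end{prop}
\begin{proof}
For $\eta\in H^4(\R)$ we have $J(s\eta)=(\eta,\eta',0,\ep s\eta'')$. Thus $\norm{s\eta}_{X^2}\lesssim\norm{\eta}_{H^4}$, and
\[
B(s\eta,\chi)=\int_\R(\eta-\eta'')\Pi\chi-\frac\ep4\int_{\Omega_1}s\sH\eta''\,T\chi.
\]
In view of~\eqref{ell}, this gives
\begin{equation}\label{lift}
\norm{(B+\Pi^*K\Pi)(s\eta)-\Pi^*\ell\eta}_{Y^2}\lesssim\ep\norm{\eta}_{H^4}.
\end{equation}
Define $M:Y^2\to X^2$ by
\[
Mf=B^{-1}f-s\,\ell^{-1}K\Pi B^{-1}f.
\]
It is bounded uniformly in $\ep$ by Lemma~\ref{lem ell}, Proposition~\ref{prop Korn}, and~\eqref{maps}. The operator $B+\Pi^*K\Pi$ sends $B^{-1}f$ to $f+\Pi^*K\Pi B^{-1}f$. By~\eqref{lift}, the second term of $Mf$ cancels $\Pi^*K\Pi B^{-1}f$ up to a small error. That is,
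\[
\norm{(B+\Pi^*K\Pi)M-I}_{Y^2\to Y^2}\lesssim\ep.
\]

Now consider $\Psi(f)=f-\cR(Mf)$. Proposition~\ref{prop residual} gives $\norm{\Psi(0)}_{Y^2}\le C_0\ep$, with $C_0$ independent of $\ep$. It also gives $\norm{D\Psi}\lesssim\ep$ on the closed ball of radius $2C_0\ep$ in $Y^2$. For small $\ep$, the map $\Psi$ is a contraction of this ball into itself. If $f$ is its fixed point, we take $\phi=Mf$.
\end{proof}

\subsection{Regularity}

From now on $\phi$ is the function just constructed, $h=h^0+\sH\phi$, and $\ep$ is small. The statements in this subsection are qualitative, with $\ep$ fixed.

\begin{lem}[Tangential regularity]\label{lem tangential}
We have $\phi\in X^k$ for every $k$.
\end{lem}
\begin{proof}
The equation $\cF(h)=0$ is invariant under translation in $x$. So for small $t$ the function
\[
\phi^t=\frac{h(\cdot+t,\cdot)-h^0}{\sH}=\frac{h^0(\cdot+t,\cdot)-h^0}{\sH}+\frac{\sH(\cdot+t)}{\sH}\,\phi(\cdot+t,\cdot)
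\]
satisfies $\cR(\phi^t)=0$. The first summand is smooth in $t$ with values in every $X^k$. Therefore $t\mapsto\phi^t$ is $C^n$ into $X^k$ near $t=0$ if and only if $\phi\in X^{k+n}$.

Let $\mathcal{G}=\cR-\Pi^*K\Pi$. By Propositions~\ref{prop Korn} and~\ref{prop residual}, $D\mathcal{G}(\phi)=B+O(\ep)$ is invertible. Hence $\mathcal{G}$ is a smooth diffeomorphism from a neighborhood of $\phi$ in $X^2$ onto an open subset of $Y^2$. Since $\phi^t$ is continuous in $X^2$, for small $t$ we have
\[
\phi^t=\mathcal{G}^{-1}(-\Pi^*K\Pi\phi^t).
\]
By~\eqref{maps}, $\Pi^*K\Pi$ is bounded from $X^1$ to $Y^2$. If $\phi\in X^{2+n}$, then $\phi^t$ is $C^{n+1}$ into $X^1$. The last identity shows that it is then $C^{n+1}$ into $X^2$, so $\phi\in X^{3+n}$. The lemma follows by induction.
\end{proof}

\begin{prop}[Pressure and normal regularity]\label{prop smooth}
We have $\phi\in H^\infty(\Omega_1)$, and there is $\pi\in H^\infty(\Omega_1)$ such that $(\zeta,v,g\zeta+\pi)$ is a classical solution of~\eqref{NS}. Moreover,
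\begin{equation}\label{traction}
\sS\nu=\ep\sigma\cH(\ep\zeta)\cN_{\ep\zeta}+\ep\int_s^1\big((h_s\sS e_1)_x-h_sb\big)\,ds'.
\end{equation}
\end{prop}
\begin{proof}
Let $Z^n=\bigcap_kH^k(\R;H^n(0,1))$. Lemma~\ref{lem tangential} says that $\phi\in Z^2$. In particular, $\cH(\ep\zeta)\in H^\infty(\R)$.

\emph{Step 1 -- Structure of the stress:} By~\eqref{gradients}, we can write $\sD=\sD^1\phi_{ss}+\sD^0$. Here $\sD^0$, $\sD^1$, and also $b$ are smooth functions of $s$, $\bH$, and
\[
\Pi\phi,\quad(\Pi\phi)',\quad\phi,\quad\phi_x,\quad\phi_s,\quad\phi_{xs},\quad\phi_{xx}.
\]
The functions $\sD^0$ and $b$ vanish when $\bH=\bH_\pm$ and these seven arguments are zero.

Suppose that $\phi\in Z^{n+2}$ with $n\ge0$. Then the seven arguments lie in $Z^{n+1}$. Since $H^{n+1}(0,1)$ is a Banach algebra, the chain rule shows that $\sD^0,b\in Z^{n+1}$, and that $\sD^1$, $h_s$, and $h_x$ are multipliers on $Z^n$ and $Z^{n+1}$. In particular, $\sD\in Z^n$.

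With $\tau=(1,\ep h_x)$ we have $\tau\cdot\sD\nu=(1-\ep^2h_x^2)\sD_{12}-2\ep h_x\sD_{11}$. Reading off the coefficient of $h_{ss}$ from~\eqref{L} gives
\begin{equation}\label{nonchar}
\tau\cdot\sD^1\nu=\frac{\mu\hat A\sH}{\ep h_s^3}\big((1-\ep^2h_x^2)^2+4\ep^2h_x^2\big)=\frac{\mu\hat A\sH}{\ep h_s^3}(1+\ep^2h_x^2)^2,
\end{equation}
which has a positive lower bound.

\emph{Step 2 -- The pressure:} In the second component of~\eqref{traction}, the left side is $(\sD\nu)_2-\pi$ and the right side does not involve $\pi$. We use this equation to define $\pi\in Z^0$.

By~\eqref{chain},
\[
h_s\sS:\nabla w=h_s\sS e_1\cdot w_x+\ep^{-1}\sS\nu\cdot w_s.
\]
Integrating by parts in~\eqref{Lambda}, we see from the definition of $\pi$ that $\Lambda(w_2e_2)=0$ for all $w_2\in H^1(\Omega_1)$ that vanish at $s=0$.

Given $w_1\in C_c^\infty(\overline{\Omega_1})$, put $\chi=\int_0^sh_sw_1$. This is a compactly supported element of $Z^2$, and $w[\chi]=w_1e_1+w_2e_2$ with $w_2$ as above. Hence
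\[
\Lambda(w_1e_1)=\Lambda(w[\chi])=\cF(h)[\chi]=0.
\]
As $w_1$ is arbitrary, this yields $(\sS\nu)_{1,s}=-\ep((h_s\sS_{11})_x-h_sb_1)$, together with the natural boundary conditions
\[
(\sS\nu)_1=\ep\sigma\cH(\ep\zeta)\nu_1\ \text{ at }s=1\quad\text{and}\quad(\sS\nu)_1=\ep a(v_1-4\zeta)\ \text{ at }s=0.
\]
This proves the first component of~\eqref{traction} and the last condition in~\eqref{strong}.

\emph{Step 3 -- Induction:} Suppose that $\phi\in Z^{n+2}$ and $\pi\in Z^n$. Then~\eqref{traction} gives $\sS\nu\in Z^{n+1}$. Since $\tau\cdot\nu=0$, it follows that $\tau\cdot\sD\nu\in Z^{n+1}$. Step 1 and~\eqref{nonchar} give $\phi_{ss}\in Z^{n+1}$, that is, $\phi\in Z^{n+3}$. Then $\pi=(\sD\nu)_2-(\sS\nu)_2\in Z^{n+1}$. By induction, $\phi,\pi\in H^\infty(\Omega_1)$.

Finally, $\ep h_s\nabla\cdot\sS=\ep(h_s\sS e_1)_x+(\sS\nu)_s$ by~\eqref{chain}. So~\eqref{traction} implies the first two equations of~\eqref{strong}, and~\eqref{NS} holds.
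\end{proof}

\subsection{Conclusions}\label{sec conclusions}

It remains to express the solution in the form~\eqref{form} and estimate the remainders.

\begin{proof}[Proof of Theorem~\ref{main}]
The first item was proved in Section~\ref{sec ODE}. Let $(\zeta,v,q)$ be the solution from Proposition~\ref{prop smooth}. Then $\bar\eta=\sH\Pi\phi$ lies in $H^\infty(\R)$, and $\norm{\bar\eta}_{H^3}\lesssim\ep$ by~\eqref{maps}. Define
\[
v^\circ(x,z)=\Big(\sU+\frac{4a}{\mu}\Big(\ep\sH z-\frac{z^2}{2}\Big)+\frac{\beta z^2}{2}\Big)e_1-z\sU'e_2,\qquad V=v-v^\circ,\qquad\Theta=q-\sP.
\]
We view these as functions on $\Omega_1$ through $z=\ep h$. When $\bH=\bH_\pm$, we have $\sU=4H_\pm$ and $\beta=0$, so $v^\circ$ is the shear flow~\eqref{shear}. As in Step 1 of Proposition~\ref{prop smooth}, it follows that $V,\Theta\in H^\infty(\Omega_1)$. By~\eqref{NS},
\begin{equation}\label{Stokes}
\nabla\Theta-\mu\Delta V=\Gamma\quad\text{and}\quad\pd_2(\nabla\cdot V)=\Gamma_0,
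\end{equation}
where
\[
\Gamma=4ae_1-(v-ce_1)\cdot\nabla v-\sP'e_1+\mu\Delta v^\circ\quad\text{and}\quad\Gamma_0=-\frac{4a}{\mu}\ep\sH'-z\beta'.
\]

\emph{Step 1 -- Tangential estimates:} By~\eqref{v} and~\eqref{gradients}, each of
\begin{equation}\label{list}
V,\qquad\nabla V,\qquad\Gamma,\qquad\Gamma_0,\qquad(\sD\nu)_2+2\mu\sU'
\end{equation}
is an admissible function of $(\ep,\bH,J\phi)$. The first takes values in $H^1(0,1)$ and the others in $L^2(0,1)$. When $\ep=0$ and $J\phi=0$, we have
\[
z=0,\qquad v=v^\circ=\sU e_1,\qquad\nabla v=\nabla v^\circ=\operatorname{diag}(\sU',-\sU'),\qquad\mu\Delta v^\circ=(\mu\sU''-4a+\mu\beta)e_1.
\]
So all five expressions vanish there; for $\Gamma$ this is the definition of $\beta$. Lemma~\ref{lem composition} shows that each is $O(\ep)$ in $H^2(\R;L^2(0,1))$, and that $V$ is $O(\ep)$ in $H^2(\R;H^1(0,1))$. In particular, $\norm{V}_{L^\infty}\lesssim\ep$.

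The second component of~\eqref{traction} reads
\[
\Theta=g\bar\eta+\big((\sD\nu)_2+2\mu\sU'\big)-\ep\sigma\cH(\ep\zeta)-\ep\int_s^1\big((h_s\sD_{21})_x-h_sb_2\big)\,ds'.
\]
The expressions $h_s\sD_{21}$ and $h_sb_2$ are admissible, so they are bounded in $H^2(\R;L^2(0,1))$ uniformly in $\ep$. Also $\norm{\cH(\ep\zeta)}_{H^1}\lesssim\ep$. Writing $\norm{\cdot}$ for the norm of $L^2(\Omega_1)$, we conclude that
\begin{equation}\label{tangential}
\norm{V}+\norm{\nabla V}+\norm{\pd_x\nabla V}+\norm{\Theta}+\norm{\pd_x\Theta}+\norm{\Gamma}+\norm{\Gamma_0}\lesssim\ep.
\end{equation}

\emph{Step 2 -- Normal estimates:} Let $Q=\norm{\nabla^2V}+\norm{\nabla\Theta}$, which is finite. Since $\pd_1=\pd_x-\ep h_x\pd_2$ and $|h_x|\lesssim1$, estimate~\eqref{tangential} gives
\[
\norm{\pd_1\nabla V}+\norm{\pd_1\Theta}\lesssim\ep+\ep Q.
\]
The remaining derivatives are determined, in turn, by~\eqref{Stokes}:
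\[
\pd_2^2V_2=\Gamma_0-\pd_1\pd_2V_1,\qquad\pd_2\Theta=\Gamma_2+\mu\Delta V_2,\qquad\mu\pd_2^2V_1=\pd_1\Theta-\mu\pd_1^2V_1-\Gamma_1.
\]
Hence $Q\lesssim\ep+\ep Q$, and so $Q\lesssim\ep$ for small $\ep$. Because $dx\,dz=\ep h_s\,dx\,ds$, we arrive at
\begin{equation}\label{physical}
\norm{V}_{H^2(\Omega_{\ep\zeta})}+\norm{\Theta}_{H^1(\Omega_{\ep\zeta})}\lesssim\ep^{3/2}.
\end{equation}

\emph{Step 3 -- Flattening:} Let $u=v\circ\mathfrak{F}$ and $p=q\circ\mathfrak{F}$, and define $\bar u$ and $\bar p$ by~\eqref{form}. Then
\[
\bar p=\Theta\circ\mathfrak{F}\quad\text{and}\quad\bar u-u^\sharp=V\circ\mathfrak{F}+\big(v^\circ(x,y\zeta)-v^\circ(x,y\sH)\big).
\]
The last difference is a polynomial in $y$ whose coefficients are multiples of $\bar\eta$. They lie in $H^\infty(\R)$ and are $O(\ep)$ in $H^2(\R)$. So this difference is $O(\ep^{3/2})$ in $H^2(\Omega_\ep)$ and $O(\ep)$ in $L^\infty$.

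The first and second derivatives of $\mathfrak{F}$ are bounded uniformly in $\ep$, and its Jacobian $\zeta$ has a uniform positive lower bound. Directly from its formula, $u^\sharp$ is $O(\ep)$ in $L^\infty$, $O(\ep^{3/2})$ in $L^2(\Omega_\ep)$, and $O(\ep^{1/2})$ in $H^2(\Omega_\ep)$. The third item now follows from~\eqref{physical} and $\norm{V}_{L^\infty}\lesssim\ep$.

For fixed $\ep$, the map $(x,s)\mapsto(x,\ep h/\zeta)$ is a diffeomorphism from $\Omega_1$ to $\Omega_\ep$. Its derivatives of all positive orders are bounded and its Jacobian is bounded below, so $\bar u,\bar p\in H^\infty(\Omega_\ep)$. In particular, $(\zeta,u,p)\in W^{\infty,\infty}$, and the remainders tend to zero uniformly as $|x|\to\infty$. Together with $4-A/H_\pm=4H_\pm$, this gives the limits in Definition~\ref{defn bore}. Lastly, $4-u_1=A/\sH+O(\ep)$ uniformly, so we may take $\delta=A/(2\sup\sH)$. This proves the second item.
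\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
For small $\ep$, the hypothesis bounds $1/\zeta$ in $L^\infty$ and $\zeta'$ in $L^\infty\cap L^2$, uniformly in $\ep$. The flattened incompressibility condition is
\[
\pd_xu_1-y\zeta'\zeta^{-1}\pd_yu_1+\zeta^{-1}\pd_yu_2=0.
\]
Inserting~\eqref{form} gives the pointwise bound $|\sU'|\lesssim\ep^2(|\sH'|+|\zeta'|)+|\pd_x\bar u|+|\pd_y\bar u|$. Taking norms in $L^2(\Omega_\ep)$, we find
\[
\ep^{1/2}\norm{\sU'}_{L^2(\R)}\lesssim\ep^{5/2}+\norm{\bar u}_{H^1(\Omega_\ep)}.
\]
The function $\sU'=A\sH'/\sH^2$ is independent of $\ep$, and it is not identically zero because $H_+\ne H_-$. The claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} D. Abraham and M. H. Wheeler. Global bifurcation for steady viscous roll waves on an incline. arXiv:2607.21142, 2026.

\bibitem{Ang} S. B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

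\bibitem{BN} S. A. Banihashemi and H. Q. Nguyen. On large periodic traveling wave solutions to the free boundary Stokes and Navier-Stokes equations. arXiv:2601.14085, 2026.

\bibitem{Beale} J. T. Beale. The existence of solitary water waves. \emph{Comm. Pure Appl. Math.}, 30:373--389, 1977.

\bibitem{BrNo} D. Bresch and P. Noble. Mathematical derivation of viscous shallow-water equations with zero surface tension. arXiv:1002.2621, 2010.

\bibitem{CE} A. Constantin and J. Escher. Analyticity of periodic traveling free surface water waves with vorticity. \emph{Ann. of Math. (2)}, 173:559--568, 2011.

\bibitem{CS} A. Constantin and W. Strauss. Exact steady periodic water waves with vorticity. \emph{Comm. Pure Appl. Math.}, 57:481--527, 2004.

\bibitem{DJ} M.-L. Dubreil-Jacotin. Sur la d\'etermination rigoureuse des ondes permanentes p\'eriodiques d'ampleur finie. \emph{J. Math. Pures Appl.}, 13:217--291, 1934.

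\bibitem{DV} J. L. Duda and J. S. Vrentas. Fluid mechanics of laminar liquid jets. \emph{Chem. Eng. Sci.}, 22:855--869, 1967.

\bibitem{FH} K. O. Friedrichs and D. H. Hyers. The existence of solitary waves. \emph{Comm. Pure Appl. Math.}, 7:517--550, 1954.

\bibitem{KT} J. Koganemaru and I. Tice. Traveling wave solutions to the free boundary incompressible Navier-Stokes equations with Navier boundary conditions. arXiv:2311.01590, 2023.

\bibitem{LT} G. Leoni and I. Tice. Traveling wave solutions to the free boundary incompressible Navier-Stokes equations. \emph{Comm. Pure Appl. Math.}, 76:2474--2576, 2023.

\bibitem{LM} M. Lewicka and S. M\"uller. The uniform Korn-Poincar\'e inequality in thin domains. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:443--469, 2011.

\bibitem{MT} K. Meng and I. Tice. Bore wave solutions to the viscous Saint-Venant system with capillarity. arXiv:2610.37879, 2026.

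\bibitem{Ray} Lord Rayleigh. On the theory of long waves and bores. \emph{Proc. Roy. Soc. London Ser. A}, 90:324--328, 1914.

\bibitem{ST} N. Stevenson and I. Tice. Gravity driven traveling bore wave solutions to the free boundary incompressible Navier-Stokes equations. arXiv:2505.24562, 2025.

\end{thebibliography}

\end{document}
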